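\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assume}{Assumption}[section]
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathbb U}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Weighted restriction without algebraic geometry]
      {Weighted restriction estimates \\ without algebraic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shayya's weighted restriction theorem for compact
$C^\infty$ surfaces in $\R^3$ with strictly positive second fundamental form,
which contains Guth's $L^{13/4}$ estimate. The proof uses polynomial
partitioning but no algebraic geometry. The facts about tubes and zero sets
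that were obtained from non-singular varieties, B\'ezout's theorem, and
Wongkew's theorem are deduced here by factoring polynomials in one variable.
The three parts of the theorem become cases of a single inequality. Beyond
textbook analysis, the only result we quote is the polynomial ham sandwich
theorem.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial partitioning was invented by Guth and Katz \cite{gk} for a problem
in incidence geometry, and Guth \cite{guth1} brought it into Fourier
restriction theory. Let $S\subset\R^3$ be a compact $C^\infty$ surface whose
second fundamental form is strictly positive, let $\sigma$ be its surface
measure, and put
\[
E_Sf(x)=\int_S e^{-2\pi i x\cdot\xi}f(\xi)\,d\sigma(\xi).
\]
Guth proved that
$\|E_Sf\|_{L^{13/4}(B(0,R))}\le C_\epsilon R^\epsilon\|f\|_{L^\infty(S)}$.
Shayya \cite{shayya1} then showed that the exponent can be lowered when one
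integrates against a weight of small dimension, and that most of the
$L^\infty$ norm can be traded for the $L^2$ norm. From this he derived global
restriction estimates, decay estimates for spherical means of Fourier
transforms of measures, and bounds on exponential sums.

Shayya's proof is long, and it imports its geometric core from \cite{guth1}.
The aim of the present paper is to prove his theorem from the beginning, that
core included, in a few pages.

Later work has improved the exponents by adding machinery. Du, Guth, Ou, Wang,
Wilson, and Zhang \cite{dgowwz} obtained a stronger estimate for weights of
dimension at most $2$, and Shayya \cite{shayya2} did the same on the
paraboloid for dimensions between $2$ and $3$. Both papers combine Guth's
geometric lemmas with refined Strichartz estimates, which rest on the
decoupling theorem \cite{bd}. Without a weight, Kim \cite{kim} gave a short
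deduction of the mixed norm estimate from the main estimate of \cite{guth1},
and Oh \cite{oh} proved a bilinear version. The restriction estimate was
extended to $p>42/13$ by Wang \cite{wang}, and to $p>22/7$ by Wang and Wu
\cite{ww}, whose method replaces partitioning by refined decoupling and
two-ends incidence estimates. A recent preprint \cite{openai} announces the
full range $p>3$. We use none of these results.

\subsection{The main theorem}

For $0<\alpha\le3$ and a measurable function $H\ge0$ on $\R^3$, let
\[
A_\alpha(H)=\sup_{x\in\R^3,\;r\ge1}r^{-\alpha}\int_{B(x,r)}H .
\]
As in \cite{shayya1}, we call $H$ a weight of dimension $\alpha$ if $H\le1$
and $A_\alpha(H)<\infty$, and we write
\[
A_{\alpha,p}(H)=\max\big[A_\alpha(H),A_\alpha(H)^{1-\frac p4}\big],\qquad
\mathcal A_{\alpha,p}(H)=\max\big[A_\alpha(H),A_\alpha(H)^{2-\frac p2}\big].
\]

\begin{thm}[Shayya \cite{shayya1}]
\label{main}
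Let $S$ be as above, $H$ be a weight of dimension $\alpha$, $\epsilon>0$, and
$R\ge1$.

{\rm (i)} If $3/2\le\alpha<5/2$, $p=2(4\alpha+3)/(2\alpha+3)$, and
$f\in L^\infty(S)$, then
\[
\int_{B(0,R)}|E_Sf|^pH\,dx\le C_\epsilon(\alpha,S)R^\epsilon A_{\alpha,p}(H)
\|f\|_{L^2(S)}^3\|f\|_{L^\infty(S)}^{p-3}.
\]

{\rm (ii)} If $3/2\le\alpha<2$ and $f\in L^2(S)$, then
\[
\int_{B(0,R)}|E_Sf|^3H\,dx\le C_\epsilon(\alpha,S)R^\epsilon A_{\alpha,3}(H)
R^{\frac14(\alpha-\frac32)}\|f\|_{L^2(S)}^3.
\]

{\rm (iii)} If $5/2\le\alpha\le3$, $2\le\gamma<(11/2)-\alpha$, $p=13/4$, and
$f\in L^\infty(S)$, then
\[
\int_{B(0,R)}|E_Sf|^pH\,dx\le C_\epsilon(\alpha,\gamma,S)R^\epsilon
\mathcal A_{\alpha,p}(H)\|f\|_{L^2(S)}^\gamma\|f\|_{L^\infty(S)}^{p-\gamma}.
\]
\end{thm}

We prove the three parts together. Throughout the paper, we assume that
\begin{equation}
\label{range}
0<\alpha\le3,\qquad 3\le p\le4,\qquad 2\le\gamma\le\min[3,\,2p-\alpha-1],
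\end{equation}
and we set
\begin{equation}
\label{beta}
a=\min\Big[\alpha,\frac52\Big],\qquad
\beta=\max\Big[0,\;a\Big(1-\frac p4\Big)-\frac{3(p-2)}8\Big].
\end{equation}
We will show that
\begin{equation}
\label{unified}
\int_{B(0,R)}|E_Sf|^pH\,dx\le C_\epsilon R^{\beta+\epsilon}A_\alpha(H)
\|f\|_{L^2(S)}^\gamma\|f\|_{L^\infty(S)}^{p-\gamma}.
\end{equation}

\subsection{Methodology}

The outline of the argument is Guth's, and it has five steps.

Step one splits the extension of $f$ into wave packets, which live on tubes.
We use the standard Fourier series form of this idea of Bourgain
\cite{bourgain}.

Step two cuts space into cells with a polynomial $P$, and describes how a tube
meets the cell-wall, a thin neighborhood of the zero set $Z(P)$.

Step three bounds the contribution of the tubes that are tangent to the wall.
As in Lemmas 3.6 and 3.10 of \cite{guth1}, we use C\'ordoba's $L^4$ argument
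\cite{cordoba} and Wolff's hairbrush \cite{wolff}. Both are carried out in
full.

Step four bounds the broad part of the extension by induction on the scale.

Step five passes from the broad part to the whole by parabolic scaling, in the
manner of Bourgain and Guth \cite{bg}.

The main simplification is in step two. The proof in \cite{shayya1} needs $P$
to be a product of non-singular polynomials, and it sorts the tubes by their
angles with the tangent planes of $Z(P)$. It then quotes Lemma 3.5 of
\cite{guth1}, which bounds the number of transverse crossings by applying
B\'ezout's theorem to auxiliary varieties, and Lemma 3.6 of \cite{guth1},
which depends on a form of Wongkew's theorem \cite{wongkew} on the volume of a
neighborhood of a variety. We instead restrict $P$ and $\nabla P$ to finitely
many lines parallel to the tube. A polynomial in one variable is roughly
constant away from its roots. It follows at once that, except near a bounded
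number of points of its axis, a tube that touches the wall is tangent to it
and stays in a slightly larger wall for a long time. The same observation,
applied to lines parallel to the coordinate axes, bounds the volume of the
larger wall. This is Lemma \ref{wall}, and it holds for every non-zero
polynomial. Comparing a polynomial with its derivatives in order to measure
the distance to its zeros is a classical idea (see
\cite[Section 11.1]{hormander}), but we have not seen it used for this
purpose.

The second simplification is that one estimate on the tangential tubes serves
for all of Theorem \ref{main}. The wall has volume about $R^{5/2}$, so on the
wall every weight behaves as if its dimension were at most $5/2$. This
accounts for the number $a$ in (\ref{beta}). In \cite{shayya1}, part (iii)
requires a weighted $L^2$ lemma and a second theorem on the broad part, and
part (ii) requires an extra normalization parameter that tends to infinity as
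$\epsilon\to0$.

The third is that step four is a single induction, which works with the exact
power $\|f\|_2^3$ and allows $p=3$. There is no induction on the size of $f$,
no count of the cells, and no division into a cellular and an algebraic case.

Several other conveniences are borrowed. The degree of $P$ is independent of
$R$, as in \cite{hr} and \cite{oh}, and we add planes to $Z(P)$ to make the
cells small, as in \cite{wang}. Our broad part is a pointwise form of the
broad norms of \cite{guth2}; variants of it are common in later work. The
weights are rescaled as in \cite[Lemma 2.1]{dgowwz}, and are made bounded by
an averaging device from \cite[Lemma 5.1]{shayya1}.

\subsection{Notation}

Points of $\R^3$ are written $x=(x',t)$ with $x'\in\R^2$, and we call $t$ the
time. Balls are closed, and cubes have sides parallel to the axes. The Fourier
transform is taken with the kernel $e^{-ix\cdot\zeta}$. We fix
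$0<\epsilon<1$. The constants implicit in $\lesssim$, $\sim$, and $O(\cdot)$
may depend on $\epsilon,\alpha,p,\gamma$ and on the numbers $c_k$ of
Assumption \ref{phase} below. Any further dependence is shown by a subscript.

\section{The wave packet decomposition}

Until the last section, we work with the operator
\[
Ef(x)=E_hf(x)=\int_{\R^2}e^{i(x'\cdot\xi+th(\xi))}f(\xi)\,d\xi .
\]

\begin{assume}
\label{phase}
The function $h:\R^2\to\R$ is smooth, $h(0)=0$, and $\nabla h(0)=0$. On all of
$\R^2$ we have $\|\nabla^2h-\mathrm{Id}\|\le1/10$ and $|\nabla^kh|\le c_k$ for
$k\ge3$, where $(c_k)$ is a fixed sequence.
\end{assume}

In particular,
\begin{equation}
\label{grad}
|\nabla h(\xi)-\nabla h(\zeta)-(\xi-\zeta)|\le|\xi-\zeta|/10 .
\end{equation}

Let $\Omega=[-1/2,1/2]^2$, let $K$ be a positive integer, and let $\{\tau\}$
be a family of squares in $\Omega$ of side $1/K$ whose mutual distances are at
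least $1/K$. In Sections 2--5, $f=(f_\tau)$ is a \emph{vector} of $L^2$
functions, $Ef=(Ef_\tau)$, and $|\cdot|$ is the Euclidean norm. For $R\ge1$,
we say that $f$ is \emph{adapted to $R$} if each $f_\tau$ is supported within
distance $R^{-1/2}$ of $\tau$. As a substitute for the $L^\infty$ norm, we use
\[
[f]_R=\sup_{\xi\in\R^2}R^{1/2}\|f\|_{L^2(B(\xi,R^{-1/2}))}.
\]
Covering large discs by small ones shows that, for $f$ adapted to $R$,
\begin{equation}
\label{norms}
\|f\|_2\lesssim[f]_R\lesssim\|f\|_\infty
\qquad\text{and}\qquad [f]_{R'}\lesssim[f]_R\quad(1\le R'\le R).
\end{equation}

Suppose now that $R\ge10^3$ and $R^\epsilon\le K\le R^{1/4}$, and set
\[
\delta=R^{-1/2},\qquad \rho=KR^{1/2}.
\]
To each $\theta\in\delta\Z^2$ with $|\theta|\le1$ and each
$y\in\delta^{-1}\Z^2$ we attach a velocity, an axis, and a tube:
\[
v_T=(-\nabla h(\theta),1),\qquad \ell_T(t)=(y,0)+tv_T,\qquad
T=\{(x',t):|(x',t)-\ell_T(t)|\le\rho\}.
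\]
We call $\theta=\theta_T$ the frequency of $T$, and we let $\T$ be the set of
all these tubes.

\begin{prop}
\label{wave}
Suppose $f$ is adapted to $R$. Then $f=\sum_{T\in\T}c_T\phi_T$ in $L^2$, with
constant vectors $c_T=(c_{T,\tau})$ and scalar functions $\phi_T$. Writing
\[
f_\U=\sum_{T\in\U}c_T\phi_T\qquad\text{and}\qquad m(\U)=\sum_{T\in\U}|c_T|^2
\]
for $\U\subset\T$, we have the following.

{\rm (i)} $m(\T)\lesssim\|f\|_2^2$, and
$m(\{T:\theta_T=\theta\})\lesssim\delta^2[f]_R^2$ for each $\theta$.

{\rm (ii)} If $1\le R'\le R/36$, then $f_\U$ is adapted to $R'$,
$\|f_\U\|_2^2\lesssim m(\U)$, and $[f_\U]_{R'}\lesssim[f]_R$.

{\rm (iii)} $c_{T,\tau}=0$ unless $\dist(\theta_T,\tau)\le3\delta$. Also,
$|E\phi_T|\lesssim\delta$, and the Fourier transform of $E\phi_T$ is supported
within $O(\delta)$ of $(\theta_T,h(\theta_T))$.

{\rm (iv)} If $x\in[0,R]^3$ and $\U$ contains every tube through $x$, then
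\[
|Ef(x)-Ef_\U(x)|\lesssim R^{-1}\|f\|_2 .
\]
\end{prop}

\begin{proof}
Fix smooth functions $0\le\psi,\chi\le1$ such that $\psi$ is supported in
$(-1,1)^2$ and its integer translates sum to $1$, while $\chi$ is supported in
$(-2,2)^2$ and equals $1$ on $[-1,1]^2$. On the square
$\theta+[-\pi\delta,\pi\delta]^2$, expand
\[
\psi\Big(\frac{\xi-\theta}\delta\Big)f(\xi)
=\sum_{y\in\delta^{-1}\Z^2}c_T\,\delta^{-1}e^{-iy\cdot\xi},
\qquad\text{and put}\qquad
\phi_T(\xi)=\delta^{-1}e^{-iy\cdot\xi}\chi\Big(\frac{\xi-\theta}\delta\Big).
\]
Then $f=\sum_Tc_T\phi_T$, part (iii) is clear, and part (i) follows from
Parseval's identity. By the same identity, the part of $f_\U$ with frequency
$\theta$ has squared $L^2$ norm $\lesssim m(\{T\in\U:\theta_T=\theta\})$. A
disc of radius $\delta$ meets the supports of $O(1)$ of these parts, so
$\|f_\U\|_2^2\lesssim m(\U)$ and $[f_\U]_R\lesssim[f]_R$. The
$\tau$-component of $f_\U$ is supported within $6\delta$ of $\tau$. Together
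with (\ref{norms}), this gives (ii).

Substitute $\xi=\theta+\delta\zeta$ in the integral defining $E\phi_T$. For
$|t|\le R$, the function
$t(h(\theta+\delta\zeta)-h(\theta)-\delta\nabla h(\theta)\cdot\zeta)$ has
bounded $\zeta$-derivatives of every order on the support of $\chi$. So
integration by parts gives
\[
|E\phi_T(x)|\lesssim_N\delta\,(1+\delta|x-\ell_T(t)|)^{-N}.
\]
There are $O(R)$ frequencies and $|c_T|\lesssim\|f\|_2$, so the tubes that
miss $x$ contribute $\lesssim_N RK^{2-N}\|f\|_2$ in absolute value. Since
$K\ge R^\epsilon$, a large $N$ gives (iv).
\end{proof}

\section{Polynomial partitioning and the cell-wall}

The one result that we quote is the following direct consequence of the
Borsuk--Ulam theorem.

\begin{alphthm}[Stone and Tukey \cite{st}]
\label{ham}
Given finite absolutely continuous measures $\nu_1,\dots,\nu_N$ on $\R^3$,
there is a non-zero real polynomial $P$ of degree $O(N^{1/3})$ such that
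$\nu_i(\{P>0\})=\nu_i(\{P<0\})$ for every $i$.
\end{alphthm}

A \emph{cell} of $P$ is a connected component of $\R^3\setminus Z(P)$. If $P$
has degree at most $d$, then a line either lies in $Z(P)$ or meets it at most
$d$ times, and so it meets at most $d+1$ cells. The next lemma is the
partitioning theorem of \cite{gk}, with planes added as in \cite{wang}.

\begin{lemma}
\label{partition}
Let $\nu$ be a finite absolutely continuous measure on a cube $Q$ of side $R$,
and let $D$ be a power of $2$. Then there is a non-zero real polynomial of
degree $O(D)$ such that every cell $O$ that meets $Q$ lies in a cube of side
$R/D$ and satisfies $\nu(O)\le D^{-3}\nu(Q)$.
\end{lemma}

\begin{proof}
For $1\le j\le3\log_2D$, use Theorem \ref{ham} to choose $P_j$, of degree
$O(2^{j/3})$, bisecting the restrictions of $\nu$ to the $2^{j-1}$ sets on
which $P_1,\dots,P_{j-1}$ have prescribed signs. Multiply together all the
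$P_j$ and the equations of the $3(D+1)$ planes that bound the subcubes of $Q$
of side $R/D$. Every factor has constant sign on a cell of the product.
\end{proof}

All the remaining information that we need about $Z(P)$ is in the following
lemma.

\begin{lemma}
\label{wall}
Let $P$ be a non-zero real polynomial on $\R^3$ of degree at most $d$, where
$d\ge1$. Let $\rho>0$ and $X=\{x:\dist(x,Z(P))\le\rho\}$. Then there are a
closed set $W\supset X$, a unit vector $\omega(x)$ for each $x\in X$, and a
set $\Sigma_\ell\subset\R$ of at most $4d(d+1)^3$ points for each parametrized
line $\ell(t)=\ell(0)+tv$, with the following properties.

{\rm (i)} $|W\cap Q|\lesssim_d\rho R^2$ for every $R>0$ and every cube $Q$ of
side $R$.

{\rm (ii)} If $x\in X$, $|x-\ell(t)|\le4\rho$, and
$\dist(t,\Sigma_\ell)\ge4r>0$, then
\[
|v\cdot\omega(x)|\lesssim_d\rho/r
\qquad\text{and}\qquad
B(\ell(s),\rho)\subset W\quad\text{whenever }|s-t|\le2r .
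\]
\end{lemma}

\begin{proof}
Let $\Gamma=\rho\{0,1,\dots,d\}^3$. For a polynomial $G$ of degree at most
$d$, put
\[
\|G\|_x=\max_{g\in\Gamma}|G(x+g)|,\qquad
\|\nabla G\|_x=\max_{1\le k\le3}\|\partial_kG\|_x .
\]
If $\|G\|_x=0$, then $G=0$. Since all norms on a finite-dimensional space are
equivalent, translating and scaling to $x=0$, $\rho=1$ shows that
$\|G\|_x\sim_d\sup_{B(x,10d\rho)}|G|$. Hence
\begin{equation}
\label{near}
\|G\|_x\sim_d\|G\|_z\qquad\text{if }|x-z|\le4\rho,
\end{equation}
and, applying the mean value theorem from a nearby zero of $P$,
\begin{equation}
\label{onwall}
0<\|P\|_x\lesssim_d\rho\|\nabla P\|_x\qquad\text{if }x\in X .
\end{equation}
We define
\[
W=\{x:\|P\|_x\le C_d\,\rho\|\nabla P\|_x\}
\]
with $C_d$ sufficiently large; in particular, $X\subset W$. For $x\in X$, we
choose $g\in\Gamma$ to maximize $|\nabla P(x+g)|$, and we let
$\omega(x)=\nabla P(x+g)/|\nabla P(x+g)|$.

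Consider the polynomials $\varphi(t)=G(\ell(t)+g)$, where $g\in\Gamma$ and $G$
is one of $P$, $\partial_1P$, $\partial_2P$, $\partial_3P$. Factor each one
that is not identically zero as $\varphi(t)=c\prod_i(t-z_i)$, and let
$\Sigma_\ell$ consist of the real parts of all the roots $z_i$. Suppose
$\dist(t,\Sigma_\ell)\ge\Delta>0$. Since $\varphi'/\varphi=\sum_i(t-z_i)^{-1}$,
we have $|\varphi'(t)|\le d|\varphi(t)|/\Delta$. Also, if $|s-t|\le\Delta/2$,
then $1/2\le|s-z_i|/|t-z_i|\le2$, so $|\varphi(s)|\sim_d|\varphi(t)|$. Both
conclusions are trivial for $\varphi=0$. Taking the maximum over $g$, we get
\begin{equation}
\label{logder}
\|v\cdot\nabla P\|_{\ell(t)}\le\frac d\Delta\|P\|_{\ell(t)}
\end{equation}
and
\begin{equation}
\label{constant}
\|P\|_{\ell(s)}\sim_d\|P\|_{\ell(t)},\qquad
\|\nabla P\|_{\ell(s)}\sim_d\|\nabla P\|_{\ell(t)}\qquad(|s-t|\le\Delta/2).
\end{equation}

(i) The set $W$ is the union of the three sets
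$W_k=\{x:\|P\|_x\le C_d\,\rho\|\partial_kP\|_x\}$. If $v$ is the $k$th
coordinate vector and $\ell(t)\in W_k$, then (\ref{logder}) forces
$\dist(t,\Sigma_\ell)\le dC_d\,\rho$. So every line in this direction meets
$W_k$ in a set of length $\lesssim_d\rho$, and Fubini's theorem gives (i).

(ii) Take $\Delta=4r$. By (\ref{near}), (\ref{logder}), and (\ref{onwall}),
\[
|v\cdot\omega(x)|\le\frac{\|v\cdot\nabla P\|_x}{\|\nabla P\|_x}
\lesssim_d\frac{\|P\|_x}{r\|\nabla P\|_x}\lesssim_d\frac\rho r .
\]
If $z\in B(\ell(s),\rho)$ and $|s-t|\le2r$, then (\ref{near}) and
(\ref{constant}) give $\|P\|_z\sim_d\|P\|_x$ and
$\|\nabla P\|_z\sim_d\|\nabla P\|_x$. By (\ref{onwall}), $z\in W$ provided
$C_d$ is large enough.
\end{proof}

\section{The broad part and the tangential tubes}

For a vector $F=(F_\tau)$, let $\Br_nF$ be the $n$th largest of the numbers
$|F_\tau|$, or $0$ if there are fewer than $n$ of them. This quantity is
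non-increasing in $n$, and
\begin{equation}
\label{subadd}
\Br_{j+k-1}(F+G)\le\Br_jF+\Br_kG ,
\end{equation}
because at most $j-1$ indices have $|F_\tau|>\Br_jF$ and at most $k-1$ have
$|G_\tau|>\Br_kG$. We call $\Br_nEf$ the broad part of $Ef$. Our main estimate
is the following.

\begin{thm}
\label{broad}
There are an absolute constant $C_0$ and a constant
$C_\epsilon=C_\epsilon(\alpha,p,(c_k))$ such that
\[
\int_Q(\Br_nEf)^pH\,dx\le
C_\epsilon K^{C_0}R^{\beta+\epsilon}\|f\|_2^3\,[f]_R^{p-3}
\]
whenever $n\ge1$, $1\le R\le2^n$, $K\ge R^\epsilon$, $Q$ is a cube of side
$R$, $f$ is adapted to $R$, $0\le H\le1$, and $A_\alpha(H)\le1$.
\end{thm}

The proof is in the next section. Here we treat the part of it that does not
use induction.

Let $R,K,\delta,\rho,f$ be as in Proposition \ref{wave}, with $[f]_R=1$, and
put $M=\|f\|_2^2$. Let $P,d,X,W,\omega$ be as in Lemma \ref{wall}, and write
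$\Sigma_T=\Sigma_{\ell_T}$. Let $L$ be a positive integer and $r=R/L$. We
write $A\lessapprox B$ if $A\lesssim_{d,L}K^CB$ for an absolute constant $C$.
For example, $\log R\lessapprox1$.

\begin{lemma}
\label{tangent}
Let $\{q\}$ be non-overlapping cubes in $[0,R]^3$ with sides between $\rho/2$
and $\rho$, each containing a point $x_q=(x_q',t_q)\in X$. For each $q$, let
$\T_q$ be a set of tubes $T$ that meet $q$ and satisfy
$\dist(t_q,\Sigma_T)\ge4r$. If $R$ is large enough in terms of $d$ and $L$,
then
\[
\sum_q\int_q(\Br_2Ef_{\T_q})^4\,dx\lessapprox\delta M\min[M,\delta].
\]
\end{lemma}

\begin{proof}
Every $T\in\T_q$ satisfies $|x_q-\ell_T(t_q)|\le4\rho$, so part (ii) of Lemma
\ref{wall} applies to its axis. In particular,
$|v_T\cdot\omega(x_q)|\le\lambda$, where $\lambda\ge\rho/r$ is a multiple of
$\rho/r=LK\delta$ by a constant depending on $d$. Thus
$\delta\le\lambda\lessapprox\delta$. Since $K\delta\le R^{-1/4}$, we may assume
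that $\lambda\le1/2$ and $6\delta\le1/(2K)$. By part (iii) of Proposition
\ref{wave}, it follows that
\begin{equation}
\label{separated}
|\theta_T-\theta_{T'}|\ge\frac1{2K}\qquad\text{if }
c_{T,\tau}c_{T',\tau'}\ne0\text{ for some }\tau\ne\tau'.
\end{equation}

\emph{The estimate on one cube.} Suppose $\T_q\ne\emptyset$, and write
$\omega(x_q)=(\omega',\omega_3)$. For $T\in\T_q$ we have
$|\omega_3-\nabla h(\theta_T)\cdot\omega'|\le\lambda$ and
$|\nabla h(\theta_T)|\le11/10$, so $|\omega'|\ge1/5$. With
$e=\omega'/|\omega'|$, subtraction and (\ref{grad}) give
\begin{equation}
\label{collinear}
|e\cdot(\theta_T-\theta_{T'})|\le\frac{|\theta_T-\theta_{T'}|}{10}+10\lambda
\qquad(T,T'\in\T_q).
\end{equation}

Choose a Schwartz function $\eta$ with $|\eta|\ge1$ on $q$,
$\|\eta\|_2^2\lesssim\rho^3$, and Fourier support in
$B(0,1/\rho)\subset B(0,\delta)$. Fix $\tau\ne\tau'$. The product of $\eta$
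with the $\tau$- and $\tau'$-components of $Ef_{\T_q}$ is
\begin{equation}
\label{product}
\sum_{T_1,T_2\in\T_q}c_{T_1,\tau}c_{T_2,\tau'}\,\eta\,E\phi_{T_1}E\phi_{T_2}.
\end{equation}
Suppose that the terms indexed by $(T_1,T_2)$ and $(T_3,T_4)$ are non-zero and
that their Fourier supports meet. Writing $\theta_i=\theta_{T_i}$, we then have
\[
\theta_1+\theta_2=\theta_3+\theta_4+O(\delta),\qquad
h(\theta_1)+h(\theta_2)=h(\theta_3)+h(\theta_4)+O(\delta).
\]
In terms of $u=\theta_1-\theta_3$ and $w=\theta_2-\theta_3$, this gives
\[
h(\theta_3+u+w)-h(\theta_3+u)-h(\theta_3+w)+h(\theta_3)=O(\delta).
\]
The left-hand side is $\int_0^1\!\int_0^1u\cdot\nabla^2h(\theta_3+su+s'w)w
\,ds\,ds'$, which differs from $u\cdot w$ by at most $|u||w|/10$. If
$|u|,|w|\ge100\lambda$, then (\ref{collinear}) gives $|e\cdot u|\le|u|/5$ and
$|e\cdot w|\le|w|/5$. As $u$ and $w$ lie in the plane, we get
$|u\cdot w|\ge(23/25)|u||w|$, and so $|u||w|\lesssim\delta$. Otherwise,
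$|u||w|\lesssim\lambda$ trivially. In either case, (\ref{separated}) applied to
$w$ shows that $|u|\lesssim K\lambda\lessapprox\delta$.

Given $(T_1,T_2)$, there are therefore $\lessapprox1$ possibilities for
$\theta_3$ and $\theta_4$. Only $O(K^2)$ tubes of a given frequency meet $q$,
so there are $\lessapprox1$ possibilities for $(T_3,T_4)$. By Plancherel's
theorem, the squared $L^2$ norm of (\ref{product}) is
\[
\lessapprox\rho^3\delta^4\sum_{T_1,T_2\in\T_q}|c_{T_1,\tau}|^2|c_{T_2,\tau'}|^2 .
\]
Now $\rho^3\delta^4=K^3\delta$ and
$(\Br_2F)^4\le\sum_{\tau\ne\tau'}|F_\tau F_{\tau'}|^2$. Summing over
$\tau\ne\tau'$ and using (\ref{separated}), we obtain
\[
\int_q(\Br_2Ef_{\T_q})^4\,dx\lessapprox\delta
\sum_{\substack{T,T'\in\T_q\\|\theta_T-\theta_{T'}|\ge1/(2K)}}|c_T|^2|c_{T'}|^2 .
\]
The axes of two tubes in this sum are within $8\rho$ of each other only during
a time interval of length $O(K\rho)$, so each pair occurs for $O(K)$ cubes
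$q$. Hence
\begin{equation}
\label{brush}
\sum_q\int_q(\Br_2Ef_{\T_q})^4\,dx\lessapprox\delta\sum_T|c_T|^2m(\U_T),
\qquad\text{where}\quad\U_T=\bigcup_{q\,:\,T\in\T_q}\T_q .
\end{equation}

\emph{The hairbrush.} We claim that $\lessapprox\delta^{-1}$ frequencies occur
in each $\U_T$. By part (i) of Proposition \ref{wave}, this gives
$m(\U_T)\lessapprox\min[M,\delta]$, and the lemma then follows from
(\ref{brush}).

Let $T_1,\dots,T_N\in\U_T$ have distinct frequencies. For each $j$, choose $q$
with $T,T_j\in\T_q$, and set
\[
t_j=t_q,\qquad u_j=v_{T_j}-v_T,\qquad
Y_j=\{(x',t)\in T_j:r\le t-t_j\le2r\}.
\]
By (\ref{grad}), the $u_j$ are $(9\delta/10)$-separated points of the plane
$\R^2\times\{0\}$. The sets $Y_j$ have volume $\pi\rho^2r\ge R^2/L$, and they
all lie in one cube of side $O(R)$. By Lemma \ref{wall} they also lie in $W$,
and $|\bigcup_jY_j|\lessapprox R^{5/2}$.

For $x=(x',t)\in Y_j$, we have $x-\ell_T(t)=(t-t_j)u_j+O(\rho)$. So if $Y_k$
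meets $Y_j$, then $u_k$ is within $O(\rho/r)$ of a real multiple of $u_j$. For
fixed $j$, these $u_k$ thus lie in a strip of width $\lessapprox\delta$, and
for $s\ge\delta$ there are $\lessapprox s/\delta$ of them with
$|u_k-u_j|\le s$. Moreover, $|Y_j\cap Y_k|\lesssim\rho^3/|u_j-u_k|$ for
$k\ne j$. Summing over dyadic values of $s$, we get
\[
\sum_k|Y_j\cap Y_k|\lessapprox\rho^2r+\rho^3\delta^{-1}\log R\lessapprox R^2 .
\]
The Cauchy--Schwarz inequality now gives
\[
\Big(\frac{NR^2}L\Big)^2\le\Big(\sum_j|Y_j|\Big)^2
\le\Big|\bigcup_jY_j\Big|\sum_{j,k}|Y_j\cap Y_k|\lessapprox R^{5/2}NR^2 ,
\]
so that $N\lessapprox R^{1/2}=\delta^{-1}$, as claimed.
\end{proof}

\section{Proof of Theorem \ref{broad}}

We will choose a power of two $D\ge64$, an integer $L\ge36$, a number
$R_0\ge10^3$, and the constant $C_\epsilon$, in this order. None of them
depends on $n,R,K,f$, or $H$.

We use induction on $n$. Since $|Ef|\lesssim\|f\|_2\lesssim[f]_R$, the theorem
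holds for $R\le R_0K^4$ provided $C_0\ge12$ and $C_\epsilon$ is large enough.
This covers $n=1$. So we suppose that $R>R_0K^4$ and that the theorem holds
for $n-1$. Translating $H$ and multiplying $f$ by a unimodular function, we
may assume that $Q=[0,R]^3$. We normalize $[f]_R=1$, and we put
\[
M=\|f\|_2^2\lesssim1,\qquad
\mathcal B=C_\epsilon K^{C_0}R^{\beta+\epsilon}.
\]
Our goal is to bound the integral by $\mathcal BM^{3/2}$.

Decompose $f$ as in Proposition \ref{wave}. By part (ii) of that proposition
and the induction hypothesis,
\begin{equation}
\label{hyp}
\int_{Q'}(\Br_{n-1}Ef_\U)^pH\,dx\lesssim
\Big(\frac{R'}R\Big)^\epsilon\mathcal B\,m(\U)^{3/2}
\end{equation}
for every $\U\subset\T$ and every cube $Q'$ of side $R'\in[1,R/36]$.

Let $\mathcal E\sim R^{-1}\|f\|_2$ be the bound in part (iv) of Proposition
\ref{wave}, and let $V=\{x\in Q:\Br_nEf(x)>2\mathcal E\}$. The set
$Q\setminus V$ contributes $\lesssim R^3\mathcal E^p\lesssim M^{3/2}$ to our
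integral. For $x\in V$, (\ref{subadd}) with $k=1$ gives
\begin{equation}
\label{local}
\Br_nEf(x)\le2\Br_nEf_\U(x)\qquad\text{if $\U$ contains every tube through $x$.}
\end{equation}
It remains to estimate $I=\nu(Q)$, where $d\nu=\mathbf 1_V(\Br_nEf)^pH\,dx$.
Lemma \ref{partition}, applied to $\nu$, provides a polynomial $P$ of degree
at most $d$, where $d\sim D$ depends only on $D$. We apply Lemma \ref{wall} to
$P$, and we estimate $\nu(Q\setminus X)$ and $\nu(X)$ in turn.

\subsection{The cells}

For a cell $O$ that meets $Q$, let $\T_O$ be the set of tubes whose axes meet
$O$. A tube belongs to at most $d+1$ of these sets, so
$\sum_Om(\T_O)\lesssim DM$. If $x\in O\setminus X$, then $B(x,\rho)\subset O$,
and so $\T_O$ contains every tube through $x$. By (\ref{local}) and
(\ref{hyp}), and by the choice of $P$, we have the two bounds
\[
\nu(O\setminus X)\lesssim D^{-\epsilon}\mathcal B\,m(\T_O)^{3/2}
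\qquad\text{and}\qquad\nu(O\setminus X)\le D^{-3}I .
\]
We raise them to the powers $2/3$ and $1/3$, multiply, and sum over $O$:
\[
\nu(Q\setminus X)\lesssim(D^{-\epsilon}\mathcal B)^{2/3}D^{-1}I^{1/3}
\sum_Om(\T_O)\lesssim\big(D^{-\epsilon}\mathcal BM^{3/2}\big)^{2/3}I^{1/3}.
\]
By Young's inequality,
\begin{equation}
\label{cells}
\nu(Q\setminus X)\le I/2+O\big(D^{-\epsilon}\mathcal BM^{3/2}\big).
\end{equation}

\subsection{The wall}

Divide $Q$ into $L^3$ cubes $Q_j$ of side $r=R/L$. We have
$\rho\le R^{3/4}\le r$ provided $R_0\ge L^4$. Let $\T_j$ be the set of tubes
$T$ such that $T$ meets $Q_j$ and some point of $\Sigma_T$ is within $4r$ of
the time interval of $Q_j$. These play the role of Guth's transverse tubes.
Each point of $\Sigma_T$ is within $4r$ of $O(1)$ horizontal layers of cubes,
and $T$ meets $O(1)$ cubes in each layer. So $T$ belongs to $\lesssim_d1$ of
the sets $\T_j$, \emph{uniformly in $L$}. Hence $\sum_jm(\T_j)\lesssim_dM$,
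and (\ref{hyp}) gives
\begin{equation}
\label{transverse}
\sum_j\int_{Q_j}(\Br_{n-1}Ef_{\T_j})^pH\,dx\lesssim_d
L^{-\epsilon}\mathcal BM^{3/2}.
\end{equation}

Next, divide each $Q_j$ into cubes $q$ of side between $\rho/2$ and $\rho$.
Keep those that meet $X$, and choose $x_q\in q\cap X$. For $q\subset Q_j$, let
$\T_q$ be the set of tubes that meet $q$ and are not in $\T_j$. These sets
satisfy the hypothesis of Lemma \ref{tangent}. Every tube through a point of
$q$ belongs to the disjoint union $\T_j\cup\T_q$, so (\ref{local}) and
(\ref{subadd}) show that
\begin{equation}
\label{split}
\Br_nEf\le2\Br_{n-1}Ef_{\T_j}+2\Br_2Ef_{\T_q}\qquad\text{on }q\cap V .
\end{equation}

Since $A_\alpha(H)\le1$ and $H\le1$, part (i) of Lemma \ref{wall} gives
\[
\int_{X\cap Q}H\,dx\lesssim_d\min[R^\alpha,\rho R^2]\lessapprox R^a .
\]
Also, $\min[M,\delta]\le M^{(6/p)-1}\delta^{2-(6/p)}$, because $3\le p\le4$.
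By H\"older's inequality and Lemma \ref{tangent},
\begin{align}
\label{tangential}
\sum_q\int_{q\cap X}(\Br_2Ef_{\T_q})^pH\,dx
&\lessapprox R^{a(1-\frac p4)}\big(\delta^{3-\frac6p}M^{\frac6p}\big)^{\frac p4}\\
&=R^{a(1-\frac p4)-\frac{3(p-2)}8}M^{3/2}\le R^\beta M^{3/2}.\nonumber
\end{align}

We fix $C_0\ge12$ to be at least the absolute power of $K$ hidden in
(\ref{tangential}). The estimates (\ref{transverse})--(\ref{tangential}) bound
$\nu(X)$. Adding (\ref{cells}), absorbing the finite quantity $I/2$, and
restoring the contribution of $Q\setminus V$, we arrive at
\[
\int_Q(\Br_nEf)^pH\,dx\le
\Big(CD^{-\epsilon}+C(D)L^{-\epsilon}+\frac{C(D,L)}{C_\epsilon}\Big)
\mathcal BM^{3/2},
\]
where $C$, $C(D)$, and $C(D,L)$ are independent of $C_\epsilon$. We choose $D$
so that the first term in parentheses is at most $1/3$, and then $L$ so that
the second is at most $1/3$. We then choose $R_0\ge\max[10^3,D,L^4]$ large
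enough for Lemma \ref{tangent}. Finally, we choose $C_\epsilon$ large enough
for the case $R\le R_0K^4$ and for the third term to be at most $1/3$. This
closes the induction.\qed

\section{Parabolic scaling}

From now on, $f$ is scalar-valued. For $R\ge1$, let $\mathcal C(R)$ be the
least constant such that
\begin{equation}
\label{best}
\int_Q|E_hf|^pH\,dx\le\mathcal C(R)A_\alpha(H)
\|f\|_2^\gamma\|f\|_\infty^{p-\gamma}
\end{equation}
for all cubes $Q$ of side $R$, all $h$ as in Assumption \ref{phase}, all
bounded $f$ supported in $\Omega$, and all $H\ge0$ with $A_\alpha(H)<\infty$.
We do not require $H$ to be bounded. The function $\mathcal C$ is
non-decreasing, and it is finite because $|Ef|\le\|f\|_2\le\|f\|_\infty$.

\begin{thm}
\label{graph}
We have $\mathcal C(R)\lesssim R^b$ for all $R\ge1$, where
$b=\beta+(C_0+9)\epsilon$.
\end{thm}

\begin{proof}
Let $R\ge2$, and normalize $A_\alpha(H)=1$. We first reduce to $H\le1$. Let
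$\Phi=\mathbf 1_{B(0,1)}/|B(0,1)|$. The graph of $h$ over $\Omega$ lies in
$B(0,1)$, where $\widehat\Phi\ge\cos1>1/2$. So
$g(\xi)=f(\xi)/\widehat\Phi(\xi,h(\xi))$ satisfies $|g|\le2|f|$ and
$Ef=Eg*\Phi$. By Jensen's inequality,
\[
\int_Q|Ef|^pH\,dx\le\int_{3Q}|Eg|^p\,(H*\Phi)\,dx .
\]
Here $H*\Phi\le1$, $A_\alpha(H*\Phi)\le1$, and $3Q$ is a union of $27$ cubes
of side $R$. At the cost of a constant factor, it therefore suffices to bound
the left-hand side of (\ref{best}) when $H\le1$ and $A_\alpha(H)\le1$.

Let $K=\lceil R^\epsilon\rceil$ and $n=\lceil\log_2R\rceil$. Divide $\Omega$
into $K^2$ squares $\tau$ of side $1/K$, and put $f_\tau=f\mathbf 1_\tau$. The
parities of the row and the column sort these squares into four families,
within each of which the mutual distances are at least $1/K$. For one family,
with associated vector $\vec f=(f_\tau)$, we have
\[
\Big|\sum_\tau Ef_\tau\Big|\le n\max_\tau|Ef_\tau|+K^2\Br_nE\vec f .
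\]
We apply Theorem \ref{broad} to each family. Using (\ref{norms}),
$\|f\|_2\le\|f\|_\infty$, and $\gamma\le3$, we get
\begin{equation}
\label{broadnarrow}
\int_Q|Ef|^pH\,dx\lesssim n^4\sum_\tau\int_Q|Ef_\tau|^pH\,dx
+R^b\|f\|_2^\gamma\|f\|_\infty^{p-\gamma}.
\end{equation}

Let $\xi_\tau$ be the center of $\tau$, and define
\begin{gather*}
h_\tau(\zeta)=K^2\Big(h\big(\xi_\tau+\tfrac\zeta K\big)-h(\xi_\tau)
-\nabla h(\xi_\tau)\cdot\tfrac\zeta K\Big),\qquad
g_\tau(\zeta)=f_\tau\big(\xi_\tau+\tfrac\zeta K\big),\\
\Lambda(x',t)=\Big(\frac{x'+t\nabla h(\xi_\tau)}K,\frac t{K^2}\Big),\qquad
H_\tau=K^4H\circ\Lambda^{-1}.
\end{gather*}
Then $h_\tau$ satisfies Assumption \ref{phase} with the same $c_k$, $g_\tau$
is supported in $\Omega$, $\|g_\tau\|_2=K\|f_\tau\|_2$, and
$|E_hf_\tau(x)|=K^{-2}|E_{h_\tau}g_\tau(\Lambda x)|$. The set $\Lambda Q$ lies
in a cube of side $2R^{1-\epsilon}$. The preimage under $\Lambda$ of a ball of
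radius $s$ can be covered by $O(K)$ balls of radius $Ks$, and
$\det\Lambda=K^{-4}$, so $A_\alpha(H_\tau)\lesssim K^{1+\alpha}$. Thus
\begin{align*}
\int_Q|Ef_\tau|^pH\,dx
&=K^{-2p}\int_{\Lambda Q}|E_{h_\tau}g_\tau|^pH_\tau\,dx\\
&\lesssim K^{1+\alpha+\gamma-2p}\,\mathcal C(2R^{1-\epsilon})
\|f_\tau\|_2^\gamma\|f\|_\infty^{p-\gamma}.
\end{align*}
By (\ref{range}), the exponent of $K$ is not positive, and
$\sum_\tau\|f_\tau\|_2^\gamma\le\|f\|_2^\gamma$. So (\ref{broadnarrow}) yields
a constant $C_1$, independent of $R$, such that
\[
\mathcal C(R)\le C_1(\log R)^4\,\mathcal C(2R^{1-\epsilon})+C_1R^b
\qquad(R\ge2).
\]

Choose $R_1\ge2$ so that $2R^{-\epsilon}\le1/2$ and
$C_1(\log R)^4(2R^{-\epsilon})^b\le1/2$ for $R\ge R_1$, and let
$C_2=\max[2C_1,\mathcal C(R_1)]$. The bound $\mathcal C(R)\le C_2R^b$ holds
for $R\le R_1$. By the last display, it holds at any $R\ge R_1$ if it holds on
$[1,R/2]$. So it holds for all $R\ge1$.
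\end{proof}

\section{Proof of Theorem \ref{main}}

We first deduce (\ref{unified}) from Theorem \ref{graph}. Fix a point of $S$.
After an invertible affine change of coordinates, it is the origin, and nearby
$S$ lies in the graph of a smooth function $h_0$ with $h_0(0)=0$,
$\nabla h_0(0)=0$, and $\nabla^2h_0(0)=\mathrm{Id}$. As $s\to0$, the functions
$s^{-2}h_0(s\xi)$ converge to $|\xi|^2/2$ in $C^2([-2,2]^2)$. So, with $\chi$
as in the proof of Proposition \ref{wave} and a fixed small $s$, the function
\[
h(\xi)=\chi(\xi)s^{-2}h_0(s\xi)+(1-\chi(\xi))|\xi|^2/2
\]
satisfies Assumption \ref{phase} for some sequence $(c_k)$. By compactness,
$S$ is a finite disjoint union of measurable pieces, each of which is carried
by an invertible affine map into the graph of such an $h$ over $\Omega$.

If $f$ is supported in one piece, then a change of variables gives
$|E_Sf(x)|=|E_hg(\Psi x)|$. Here $\Psi$ is an invertible linear map that
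depends only on the piece, $g$ is supported in $\Omega$,
$\|g\|_2\lesssim_S\|f\|_{L^2(S)}$, and
$\|g\|_\infty\lesssim_S\|f\|_{L^\infty(S)}$. The set $\Psi(B(0,R))$ lies in a
cube of side $\lesssim_SR$, and
$A_\alpha(H\circ\Psi^{-1})\lesssim_SA_\alpha(H)$. Applying Theorem \ref{graph}
with $\epsilon/(C_0+9)$ in place of $\epsilon$ and adding up the pieces, we
obtain (\ref{unified}).

Both $A_{\alpha,p}(H)$ and $\mathcal A_{\alpha,p}(H)$ are at least
$A_\alpha(H)$, so it only remains to check (\ref{range}) and compute $\beta$.

(i) Here $a=\alpha$, and $p=2(4\alpha+3)/(2\alpha+3)\in[3,13/4)$ is the
solution of $\alpha(1-p/4)=3(p-2)/8$. So $\beta=0$. We may take $\gamma=3$,
because
\[
2p-\alpha-4=\frac{\alpha(5-2\alpha)}{2\alpha+3}\ge0 .
\]

(ii) We take $p=\gamma=3$, which (\ref{range}) allows since $\alpha\le2$. Then
$\beta=\frac14(\alpha-\frac32)$. This proves the estimate for bounded $f$, and
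it extends to $L^2(S)$ by density.

(iii) Here $a=5/2$ and $p=13/4$, so $\beta=0$. Since
$2p-\alpha-1=(11/2)-\alpha\le3$, every $\gamma$ in the stated range satisfies
(\ref{range}).\qed

\end{document}
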